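\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ran}{\overline{\operatorname{Ran}}\,L}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Maximal characterizations under Davies--Gaffney estimates]{Maximal function characterizations of Hardy spaces associated with sectorial operators satisfying Davies--Gaffney estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a sectorial operator with a bounded holomorphic functional calculus on $L^2(X)$, where $X$ is a doubling metric measure space. Assume that $L$ satisfies $L^2$ off-diagonal estimates of Davies--Gaffney type. We prove that, for $0<p<2$, the Hardy space $H^p_L$ defined by the area integral is characterized by the averaged maximal function of the heat or Poisson semigroup. Self-adjointness, pointwise kernel bounds and a differential structure are not needed. The range of $p$ is optimal. We also treat variable exponents and, when Gaussian bounds are available, the radial maximal function.
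\end{abstract}

\maketitle

\section{Introduction}

The non-tangential maximal function and the area integral of a harmonic function that vanishes at infinity have comparable $L^p$ quasi-norms for every $p>0$. This principle goes back to Burkholder, Gundy and Silverstein (\cite{BGS}) and to Fefferman and Stein (\cite{FS}). It allows the Hardy space $H^p(\mathbb R^n)$ to be described either by a size condition or by a square function.

Hardy spaces adapted to an operator $L$ were introduced by Auscher, Duong and McIntosh (\cite{ADM}) and by Duong and Yan (\cite{DY}) under pointwise bounds for the heat kernel. These bounds were later replaced by $L^2$ estimates of Davies--Gaffney type (\cite{AMR}, \cite{HM}). General theories were developed by Hofmann, Lu, Mitrea, Mitrea and Yan (\cite{HLMMY}) for self-adjoint operators, and by Duong and Li (\cite{DL}) for operators with a bounded holomorphic functional calculus. In these theories the space is defined by an area integral. The difficult half of a maximal characterization is the control of the area integral by the maximal function.

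For particular operators this has been done by integrating by parts and using Caccioppoli inequalities. The cases treated include second order operators in divergence form (\cite{AR}, \cite{HM}), the Hodge Laplacian (\cite{AMR}), Schr\"odinger operators (\cite{HLMMY}, \cite{JYY}), homogeneous elliptic operators of higher order (\cite{CMY1}) and first order systems of Dirac type (\cite{AS}). See also the recent preprints \cite{LLSY} and \cite{CLY}, on Schr\"odinger operators and on manifolds with ends.

The first abstract result is due to Song and Yan (\cite{SY1}, \cite{SY2}), who adapted an argument of Calder\'on (\cite{Ca}). They assume that $L$ is self-adjoint and that its heat kernel has a pointwise Gaussian bound. Their proof uses the finite speed of propagation of $\cos(t\sqrt L)$ and $L^\infty$ estimates. It was extended to variable exponents in \cite{ZY} and to local Hardy spaces in \cite{BDL}, under the same two assumptions. To our knowledge the problem has remained open when either assumption is dropped, and in particular for the classes of operators of \cite{HLMMY} and \cite{DL}.

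In this paper we solve the problem for both classes. Our argument resembles in one respect the treatment of local Hardy spaces by Almeida, Betancor, Dalmasso and Rodr\'iguez-Mesa (\cite{ABDR}), which builds on \cite{CMM} and \cite{CMY2}. These authors cut the Calder\'on reproducing formula at the scale $t=1$. The scales $t<1$ are handled in a local tent space. The remainder is measured only through its $L^2$ averages on unit cubes, and no cancellation is asked of it. In our argument the cutting scale depends on the point: it will be the distance to a set on which the maximal function is small. The $L^2$ averages of the remainder at that scale are then exactly what the maximal function controls.

We now describe the setting. Let $(X,d)$ be a metric space and $\mu$ a Borel measure such that $V(x,r)=\mu(B(x,r))$ is positive and finite for all open balls. We assume that, for some $n>0$,
\begin{equation}\label{doub}
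V(x,\gamma r)\le C\gamma^nV(x,r),\quad x\in X,\ r>0,\ \gamma\ge1.
\end{equation}
The measure of $X$ may be finite. Functions in $L^2(X)$ take values in a fixed space $\mathbb C^\ell$. After the choice of a measurable orthonormal frame, this includes sections of Hermitian vector bundles. For a bounded operator $T$ on $L^2(X)$ and $M,t>0$ we put
\[
\|T\|_{M,t}=\sup_{E,F}\Big(1+\frac{d(E,F)}{t}\Big)^{M}\|\chi_ET\chi_F\|_{2\to2},
\]
where $E$ and $F$ run over the nonempty Borel sets. We write $\Sigma_\nu=\{z\neq0:|\arg z|<\nu\}$. We consider a closed, densely defined operator $L$ on $L^2(X)$ with the following two properties.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $L$ is sectorial of angle $\omega\in[0,\pi)$ and has a bounded $H^\infty$ functional calculus on the closure $\Ran$ of its range.
\item\label{A2} There is $m>0$ such that $\sup_{t>0}\|(I+t^mL)^{-1}\|_{M,t}<\infty$ for every $M>0$.
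\end{enumerate}

We abbreviate $\varphi_t=\varphi(t^mL)$. From \ref{A1} we use the following standard facts (\cite{Mc}, \cite[Chapters 2, 5 and 7]{Ha}). We have $L^2(X)=\ker L\oplus\Ran$. Let $\varphi$ be holomorphic on some $\Sigma_\nu$ with $\nu>\omega$, and let $|\varphi(z)|\le C\min\{|z|^\varepsilon,|z|^{-\varepsilon}\}$ for some $\varepsilon>0$. Then $\varphi_t$ vanishes on $\ker L$, and
\begin{equation}\label{quad}
\int_0^\infty\big(\|\varphi_tf\|_2^2+\|\varphi_t^*f\|_2^2\big)\frac{dt}t\le C\|f\|_2^2,\quad f\in L^2(X).
\end{equation}
If moreover $\int_0^\infty\varphi(t^m)\frac{dt}t=1$, then $\int_{1/T}^T\varphi_tf\frac{dt}t\to f$ in $L^2(X)$ as $T\to\infty$, for every $f\in\Ran$.

Every non-negative self-adjoint operator satisfies \ref{A1} with $\omega=0$. When $\omega<\pi/2$, the formula $(I+t^mL)^{-1}=\int_0^\infty e^{-s}e^{-st^mL}\,ds$ shows that \ref{A2} follows from the Davies--Gaffney estimate
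\[
\|\chi_Ee^{-t^mL}\chi_F\|_{2\to2}\le C\exp\big(-c\,(d(E,F)/t)^{\gamma}\big),\quad t>0,
\]
with any $\gamma>0$. Thus the operators of \cite{HLMMY} and \cite{DL} are covered, with $m=\gamma=2$. So are self-adjoint operators with sub-Gaussian heat kernel bounds, $m$ being the walk dimension.

Let $\Psi$ be the class of functions $\psi$, holomorphic on some $\Sigma_\nu$ with $\omega<\nu<\pi$, such that $|\psi(z)|\le C_M|z|^{-M}$ for every $M>0$ and $|\psi(z)|\le C|z|^\varepsilon$ for some $\varepsilon>0$. If the last bound holds with a given $\varepsilon$, we say that $\psi$ has order at least $\varepsilon$. For $F$ defined on $X\times(0,\infty)$ let
\[
\A F(x)=\left(\int_0^\infty\int_{B(x,t)}|F(y,t)|^2\frac{d\mu(y)\,dt}{V(y,t)\,t}\right)^{1/2}.
\]
The area integral $S_\psi f$ is $\A F$ with $F(\cdot,t)=\psi_tf$. For $\psi\in\Psi\setminus\{0\}$, the Hardy space $H^p_L(X)$ is the completion of $\{f\in\Ran:S_\psi f\in L^p(X)\}$ for the quasi-norm $\|S_\psi f\|_p$. The usual choice is $\psi(z)=ze^{-z}$.

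Fix $\beta>0$ with $\beta\omega<\pi/2$, and let $P_t=e^{-(t^mL)^\beta}$. The values $\beta=1$ and $\beta=1/m$ give the heat and the Poisson semigroup. In the absence of kernels, maximal functions have to be defined with averages, as in \cite{HM}. We put
\[
[g]_t(x)=\left(\frac1{V(x,t)}\int_{B(x,t)}|g|^2d\mu\right)^{1/2},\qquad Nf(x)=\sup_{t>0}\,[P_tf]_t(x).
\]
The space $H^p_{L,\max}(X)$ is the completion of $\{f\in\Ran:Nf\in L^p(X)\}$ for the quasi-norm $\|Nf\|_p$. Our main result is the following.

\begin{thm}\label{main}
Assume \ref{A1} and \ref{A2}. Let $0<p<2$ and $\psi\in\Psi\setminus\{0\}$. There is $C>0$ such that
\begin{enumerate}[label=(\roman*)]
\item $\|S_\psi f\|_p\le C\|Nf\|_p$ for every $f\in L^2(X)$;
\item $\|Nf\|_p\le C\|S_\psi f\|_p$ for every $f\in\Ran$.
\end{enumerate}
Hence $H^p_L(X)=H^p_{L,\max}(X)$, with equivalent quasi-norms, for all admissible $\psi$ and $\beta$.
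\end{thm}

The new part is (i). Estimates like (ii) are known in many situations (\cite{AS}, \cite{HLMMY}, \cite{HM}), and we prove (ii) along the usual lines because we need it in the present generality. By Lemma \ref{maxlem} below, the theorem also holds for the non-tangential version $\sup_{d(x,y)<\alpha t}[P_tf]_t(y)$ of $Nf$, with any aperture $\alpha$.

The result extends to the variable exponent spaces considered in \cite{ABDR} and \cite{YZZ}. We write $C^{\log}(\mathbb R^n)$ for the class of exponents that are log-H\"older continuous locally and at infinity, and $p^-$, $p^+$ for the infimum and supremum of $p(\cdot)$; see \cite{CuF}.

\begin{thm}\label{variable}
Let $X=\mathbb R^n$ and $p(\cdot)\in C^{\log}(\mathbb R^n)$ with $0<p^-\le p^+<2$. Then Theorem \ref{main} holds with $L^{p(\cdot)}(\mathbb R^n)$ in place of $L^p(X)$.
\end{thm}

When the semigroup has a kernel, the averages can be removed. The next statement extends the characterizations of \cite{SY1}, \cite{SY2} and \cite{ZY} to operators that are not self-adjoint and have arbitrary order $m$.

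\begin{cor}\label{radial}
Assume \ref{A1} with $\omega<\pi/2$. Suppose that $e^{-t^mL}$ has a kernel $k_t$ such that, for every $M>0$,
\begin{equation}\label{kernel}
|k_t(x,y)|\le \frac{C_M}{V(x,t)}\Big(1+\frac{d(x,y)}t\Big)^{-M},\quad x,y\in X,\ t>0.
\end{equation}
Let $f^+=\sup_{t>0}|e^{-tL}f|$ and $\psi\in\Psi\setminus\{0\}$. Then $\|f^+\|_p\sim\|S_\psi f\|_p$ for $f\in\Ran$ and $0<p<2$. The same holds for the exponents of Theorem \ref{variable}.
\end{cor}

The range of exponents in Theorem \ref{main} is optimal. This is shown by the identity operator, whose Hardy space was identified in \cite{ABDR} with a space of local $L^2$ averages.

\begin{prop}\label{sharp}
The operator $L=I$ on $L^2(\mathbb R^n)$ satisfies \ref{A1} and \ref{A2}. For this operator, Theorem \ref{main}(ii) fails for every $p\in[2,\infty)$.
\end{prop}

The proof of Theorem \ref{main}(i) follows the pattern of the stopping time argument of Burkholder and Gundy for martingales (\cite{BG}). The stopped reproducing formula takes the place of the stopped martingale. Splitting a reproducing formula along tents is the idea of \cite{Ca} and \cite{SY1}, where compactly supported kernels give pointwise bounds for the pieces. We ask only for an $L^2$ bound. The error caused by the tails is then a commutator, which we estimate by duality and Kolmogorov's inequality, as in the weak type arguments of \cite{HMar}. We do not treat operators whose resolvents decay only to a fixed finite order.

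Section 2 collects consequences of the off-diagonal estimates. Section 3 contains the central step, a Carleson estimate above the sets where the maximal function is bounded. Theorems \ref{main} and \ref{variable} are proved in Section 4, and Corollary \ref{radial} and Proposition \ref{sharp} in Section 5. The letters $C$ and $c$ stand for positive constants that do not depend on the functions, sets and scales involved.

\section{Cube structures and off-diagonal estimates}

Let $\M$ be the uncentered Hardy--Littlewood maximal operator and $\M_2g=(\M|g|^2)^{1/2}$. The operator $\M_2$ maps $L^2(X)$ into $L^{2,\infty}(X)$. We recall Kolmogorov's inequality
\begin{equation}\label{kolm}
\int_E|h|^qd\mu\le C_q\,\mu(E)^{1-q/2}\|h\|_{2,\infty}^q,\quad 0<q<2.
\end{equation}
By Fubini's theorem, \eqref{doub} and the Cauchy--Schwarz inequality,
\begin{equation}\label{fub}
\int_X|g||h|\,d\mu\le C\int_X[g]_t[h]_t\,d\mu,\quad t>0.
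\end{equation}
Since $B(y,t+d(x,y))$ contains $x$ and $B(y,t)$, we also have
\begin{equation}\label{shift}
[g]_t(y)\le C\big(1+d(x,y)/t\big)^{n/2}\M_2g(x),\quad x,y\in X.
\end{equation}

Given $t>0$, choose a maximal family of points $x_Q$ at mutual distances at least $t$, and a Borel partition $\{Q\}$ of $X$ with $B(x_Q,t/2)\subset Q\subset B(x_Q,t)$. For $t=1$ this is the analogue of a unit cube structure in \cite{ABDR} and \cite{CMM}. By \eqref{doub}, a ball of radius $\gamma t$ with $\gamma\geq 1$ contains at most $C\gamma^n$ of the points $x_Q$. Therefore
\begin{equation}\label{count}
\sum_Q\big(1+d(x,x_Q)/t\big)^{-n-1}\le C,\quad x\in X.
\end{equation}
Note that $\|T^*\|_{M,t}=\|T\|_{M,t}$, and that this quantity does not increase with $t$.

\begin{lem}\label{cubes}
Let $b\ge0$, $M\ge b+2n+1$, $t>0$ and $\|T\|_{M,t}\le1$. Let $\delta$ be the distance to a nonempty subset of $X$. For every $g\in L^2(X)$:
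\begin{enumerate}[label=(\roman*)]
\item $[Tg]_t(x)\le C\sup_{y\in X}(1+d(x,y)/t)^{-b}[g]_t(y)$, $x\in X$;
\item $\|(1+\delta/t)^{-b}Tg\|_2\le C\|(1+\delta/t)^{-b}g\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=\sum_Q\chi_Qg$. Since $V(x_Q,t)\le C(1+d(x,x_Q)/t)^nV(x,t)$, we get
\[
[Tg]_t(x)\le C\sum_Q\big(1+d(x,x_Q)/t\big)^{-M+n/2}[g]_t(x_Q),
\]
and (i) follows from \eqref{count}. Next let $W=(1+\delta/t)^b$. We have $W(y)\le(1+d(x,y)/t)^bW(x)$, so
\[
\|\chi_QW^{-1}TW\chi_{Q'}\|_{2\to2}\le C\big(1+d(x_Q,x_{Q'})/t\big)^{-M+b}.
\]
Schur's test and \eqref{count} give (ii).
\end{proof}

The next lemma is of a standard type; compare \cite{AMR} and \cite{AS}.

\begin{lem}\label{calc}
Let $M>0$ and let $\vartheta\in\Psi$ have order at least $2M/m$.
\begin{enumerate}[label=(\roman*)]
\item $\|\vartheta_t\|_{M,t}\le C$ for $t>0$.
\item Let $\varphi$ belong to $\Psi$ or be a finite linear combination of the functions $e^{-jz^\beta}$, $j\in\mathbb N$. Then $\|\varphi_s\vartheta_t\|_{M,t}\le C(t/s)^M$ for $s\ge t$.
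\item If $\varphi\in\Psi$, there is $\varepsilon>0$ such that $\|\varphi_s\vartheta_t\|_{M,t}\le C(s/t)^\varepsilon$ for $s\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
We first extend \ref{A2} to complex parameters. Let $D=d(E,F)>0$ and $0<\phi<\pi-\omega$. The function $G(\xi)=\chi_E(I+\xi D^mL)^{-1}\chi_F$ is holomorphic and bounded for $|\arg\xi|\le\phi$. For each $k>0$ it satisfies $\|G(\xi)\|\le C_k\xi^k$ when $\xi>0$. On $0\le\arg\xi\le\phi$, multiply $G$ by
\[
\exp\Big(-k\log\xi-\frac{ik}{2\phi}(\log\xi)^2\Big),
\]
whose modulus is $|\xi|^{-k(1-\arg\xi/\phi)}$. The product is bounded on both edges of this sector and has at most polynomial growth at $0$ and at infinity. The Phragm\'en--Lindel\"of theorem, and the same argument for negative angles, give $\|G(\xi)\|\le C|\xi|^{k(1-|\arg\xi|/\phi)}$. As $k$ and $\phi$ are arbitrary, for every $\nu'\in(\omega,\pi)$ and $M'>0$ we obtain
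\[
\|\chi_Ez(z-L)^{-1}\chi_F\|_{2\to2}\le C\big(1+|z|^{1/m}d(E,F)\big)^{-M'},\quad|\arg z|=\nu'.
\]

Now let $h$ be holomorphic on $\Sigma_\nu$, $\nu>\omega$, with $|h(z)|\le\min\{|z|^{M/m},|z|^{-1}\}$. The Cauchy integral over $\partial\Sigma_{\nu'}$, with $\omega<\nu'<\nu$, yields
\[
\|\chi_Eh_t\chi_F\|_{2\to2}\le C\int_0^\infty\min\{\sigma^M,\sigma^{-m}\}\Big(1+\frac{\sigma d(E,F)}t\Big)^{-M-1}\frac{d\sigma}\sigma .
\]
Hence $\|h_t\|_{M,t}\le C$. This proves (i). For (ii) and (iii) we apply this bound to multiples of $\varphi((s/t)^mz)\vartheta(z)$, on a sector with $\beta\nu<\pi/2$. We use $|\varphi(z)|\le C|z|^{-M/m}$ in (ii), and $|\varphi(z)|\le C|z|^{\varepsilon/m}$ in (iii).
\end{proof}

For $a>0$ we introduce the maximal function of Peetre type
\[
N^*_af(x)=\sup_{t>0}\,\sup_{y\in X}\big(1+d(x,y)/t\big)^{-a}[P_tf]_t(y).
\]
It is lower semicontinuous.

\begin{lem}\label{maxlem}
For every $f\in L^2(X)$ and $a>0$:
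\begin{enumerate}[label=(\roman*)]
\item $N_a^*f\le C\big(\M((Nf)^{n/a})\big)^{a/n}$;
\item $\|Nf\|_{2,\infty}\le C\|f\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cover $B(y,t)$ by a bounded number of balls $B_i$ of radius $t/2$ centered in $B(y,t)$. If $z\in B_i$, then $B_i\subset B(z,t)$. Hence, with $\rho=n/a$,
\begin{align*}
[P_tf]_t(y)^\rho\le C\sum_i\inf_{B_i}(Nf)^\rho&\le\frac C{V(y,2t)}\int_{B(y,2t)}(Nf)^\rho d\mu\\
&\le C\big(1+d(x,y)/t\big)^n\M((Nf)^\rho)(x).
\end{align*}

(ii) Let $\varphi(z)=e^{-z^\beta}-(1+z)^{-1}$ and $\widetilde\varphi(z)=mz\varphi'(z)$. Both functions satisfy \eqref{quad}. Moreover $t\partial_t\varphi_t=\widetilde\varphi_t$, and $\varphi_tf\to0$ in $L^2(X)$ as $t\to0$. So for each $t$ we have, almost everywhere,
\[
|\varphi_tf|^2\le2\int_0^\infty|\varphi_sf||\widetilde\varphi_sf|\frac{ds}s=:H^2,
\]
and $\|H\|_2\le C\|f\|_2$. By \ref{A2}, Lemma \ref{cubes}(i) and \eqref{shift}, $[(I+t^mL)^{-1}f]_t\le C\M_2f$. Thus $Nf\le C\M_2f+\M_2H$.
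\end{proof}

\section{A Carleson estimate for the stopped reproducing formula}

In this section we fix $a>0$ and put $b=a+2n+1$ and $M=b+2n+1$. We choose an integer $K$ with $m\beta K\ge2M$, and define
\[
\Phi(z)=1-(1-e^{-2z^\beta})^K,\qquad\theta(z)=2m\beta K\,z^\beta e^{-z^\beta}(1-e^{-2z^\beta})^{K-1}.
\]
Then $\theta\in\Psi$ has order at least $2M/m$, and $-t\partial_t\Phi_t=\theta_tP_t$. For $f\in L^2(X)$ write $u_t=P_tf$. We obtain the truncated reproducing formula
\begin{equation}\label{rep}
\Phi_\tau f=\int_\tau^r\theta_tu_t\frac{dt}t+\Phi_rf,\quad0<\tau<r,
\end{equation}
where $\Phi_\tau f\to f$ in $L^2(X)$ as $\tau\to0$. The remainder is a finite combination of values of the semigroup:
\begin{equation}\label{rem}
\Phi_tf=\sum_{j=1}^K(-1)^{j+1}\binom Kju_{\gamma_jt},\qquad\gamma_j=(2j)^{1/(m\beta)}\ge1.
\end{equation}

\begin{prop}\label{carleson}
Let $f\in L^2(X)$ and $\lambda>0$. Let $B=B(x_B,r)$, and let $E\subset B$ be a nonempty set on which $N_a^*f\le\lambda$. Then
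\[
\int_0^r\int_{\{y:\,d(y,E)<t\}}|\theta_tf(y)|^2\frac{d\mu(y)\,dt}t\le C\lambda^2\mu(B).
\]
\end{prop}

\begin{proof}
Let $\delta=d(\cdot,E)$. The hypothesis, \eqref{rem} and \eqref{doub} give
\begin{equation}\label{growth}
[u_t]_t(y)+[\Phi_tf]_t(y)\le C\lambda\big(1+\delta(y)/t\big)^a,\quad y\in X,\ t>0.
\end{equation}
Put $r_k=2^{-k}r$ for $k\ge0$. For $r_{k+1}<t\le r_k$ define
\[
D_t=\{\delta<4r_k\},\qquad O_t=X\setminus D_t.
\]
Then $\{\delta<4t\}\subset D_t\subset\{\delta<8t\}$. Consequently
\begin{equation}\label{supports}
[\chi_{D_t}h]_t\le\chi_{\{\delta<9t\}}[h]_t,\qquad[\chi_{O_t}h]_t\le\chi_{\{\delta>3t\}}[h]_t,\qquad h\in L^2(X).
\end{equation}

The errors will be measured by the functions
\[
v_t=\chi_{\{\delta>t\}}(t/\delta)^{n+1},\qquad v=\big(1+d(\cdot,x_B)/r\big)^{-n-1}.
\]
Since $d(\cdot,x_B)\le\delta+r$, we have $\int_0^rv_t\frac{dt}t\le Cv$. Decomposing $X$ into dyadic annuli around $B$ and using \eqref{doub} and \eqref{kolm}, we also get
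\begin{equation}\label{vint}
\int_Xv\,d\mu\le C\mu(B),\qquad\int_Xv\,\M_2h\,d\mu\le C\mu(B)^{1/2}\|h\|_2.
\end{equation}

Fix an integer $J\ge1$. By \eqref{rep},
\begin{equation}\label{split}
\Phi_{r_J}f=g+g'+\Phi_rf,
\end{equation}
where
\[
g=\int_{r_J}^r\theta_t(\chi_{D_t}u_t)\frac{dt}t,\qquad g'=\int_{r_J}^r\theta_t(\chi_{O_t}u_t)\frac{dt}t.
\]
All constants below are independent of $J$.

\smallskip
\emph{Step 1: the stopped remainder.} We compare $g$ with the function obtained by moving the cut-off outside $\theta_t$, namely
\[
g_0=\int_{r_J}^r\chi_{D_t}\theta_tu_t\frac{dt}t=\sum_{k=0}^{J-1}\chi_{D_{r_k}}\big(\Phi_{r_{k+1}}f-\Phi_{r_k}f\big).
\]
Summation by parts gives
\[
g_0=\sum_{k=1}^{J-1}\chi_{\{4r_k\le\delta<8r_k\}}\Phi_{r_k}f+\chi_{\{\delta<8r_J\}}\Phi_{r_J}f-\chi_{\{\delta<4r\}}\Phi_rf.
\]
The terms of the sum have disjoint supports. By \eqref{fub} at scale $r_k$ and \eqref{growth},
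\[
\|\chi_{\{4r_k\le\delta<8r_k\}}\Phi_{r_k}f\|_2^2\le C\lambda^2\mu(\{3r_k<\delta<9r_k\}).
\]
The sets on the right are contained in $10B$ and have bounded overlap. In the same way, the squared norm of each of the last two terms of $g_0$ is at most $C\lambda^2\mu(10B)$. Hence
\begin{equation}\label{g0}
\|g_0\|_2\le C\lambda\mu(B)^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: the commutator.} We have
\[
g-g_0=\int_{r_J}^r\big(\chi_{O_t}\theta_t\chi_{D_t}-\chi_{D_t}\theta_t\chi_{O_t}\big)u_t\frac{dt}t.
\]
If $\delta(y)<9t$, then $1+\delta(x)/t\le10(1+d(x,y)/t)$. We apply Lemma \ref{cubes}(i) to $\theta_t$ and $\theta_t^*$, which is possible by Lemma \ref{calc}(i). Using \eqref{supports}, together with \eqref{growth} in the first line and \eqref{shift} in the second, we find for $h\in L^2(X)$
\begin{align*}
[\theta_t(\chi_{D_t}u_t)]_t&\le C\lambda(1+\delta/t)^{-b},\\
[\theta_t^*(\chi_{D_t}h)]_t&\le C(1+\delta/t)^{-b+n/2}\M_2h.
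\end{align*}
Now \eqref{fub}, \eqref{supports} and \eqref{growth} lead to
\begin{align*}
&|\langle\chi_{O_t}\theta_t(\chi_{D_t}u_t),h\rangle|+|\langle\chi_{O_t}u_t,\theta_t^*(\chi_{D_t}h)\rangle|\\
&\qquad\le C\lambda\int_{\{\delta>3t\}}(1+\delta/t)^{a-b+n/2}\M_2h\,d\mu\le C\lambda\int_Xv_t\,\M_2h\,d\mu.
\end{align*}
We integrate with respect to $dt/t$ and use \eqref{vint}. This gives $|\langle g-g_0,h\rangle|\le C\lambda\mu(B)^{1/2}\|h\|_2$. Together with \eqref{g0}, it shows that $\|g\|_2\le C\lambda\mu(B)^{1/2}$. By \eqref{quad},
\begin{equation}\label{est1}
\int_0^r\|\theta_sg\|_2^2\frac{ds}s\le C\lambda^2\mu(B).
\end{equation}

\smallskip
\emph{Step 3: the part beyond the stopping scale.} Let $e(t)=\|(1+\delta/t)^{-b}\chi_{O_t}u_t\|_2$. The function $1+\delta/t$ varies at most by a bounded factor on balls of radius $t$. So \eqref{fub}, \eqref{supports} and \eqref{growth} give $e(t)^2\le C\lambda^2\int_Xv_t\,d\mu$, and therefore
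\[
\int_0^re(t)^2\frac{dt}t\le C\lambda^2\mu(B).
\]
On $D_s$ we have $1+\delta/t\le8(1+s/t)$. By Lemma \ref{cubes}(ii) and Lemma \ref{calc}(ii)--(iii), for some $\varepsilon\in(0,1)$ and all $0<s,t\le r$,
\[
\|\chi_{D_s}\theta_s\theta_t(\chi_{O_t}u_t)\|_2\le C(1+s/t)^b\|\theta_s\theta_t\|_{M,t}\,e(t)\le C\min\{s/t,t/s\}^\varepsilon e(t).
\]
In the last inequality we used $M\ge b+1$. Young's inequality on the multiplicative group $(0,\infty)$ gives
\begin{equation}\label{est2}
\int_0^r\|\chi_{D_s}\theta_sg'\|_2^2\frac{ds}s\le C\lambda^2\mu(B).
\end{equation}

\smallskip
\emph{Step 4: the remainder at scale $r$.} Write $\Phi(z)=\varphi(z)e^{-z^\beta}$, where $\varphi$ is a linear combination of the functions $e^{-(2j-1)z^\beta}$, $1\le j\le K$. For $s\le r$, Lemma \ref{calc}(ii) gives
\[
\|\varphi_r\theta_s\|_{M,r}\le\|\varphi_r\theta_s\|_{M,s}\le C(s/r)^M.
\]
Since $D_s\subset\{\delta<8r\}$, we deduce from Lemma \ref{cubes}(ii), \eqref{fub}, \eqref{growth} and \eqref{vint} that
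\[
\|\chi_{D_s}\theta_s\Phi_rf\|_2\le C(s/r)^M\|(1+\delta/r)^{-b}u_r\|_2\le C(s/r)^M\lambda\mu(B)^{1/2}.
\]

Combining this with \eqref{split}, \eqref{est1} and \eqref{est2}, we arrive at
\[
\int_0^r\|\chi_{D_s}\theta_s\Phi_{r_J}f\|_2^2\frac{ds}s\le C\lambda^2\mu(B).
\]
We let $J\to\infty$ and apply Fatou's lemma. As $\{\delta<s\}\subset D_s$, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{variable}}

Both theorems will be deduced from weighted inequalities.

\begin{prop}\label{weighted}
Let $0<p\le1$ and $\kappa>2/(2-p)$. Let $w>0$ be such that $w^\kappa$ is locally integrable and $\M(w^\kappa)\le A_0w^\kappa$ almost everywhere. Let $\psi,\varphi\in\Psi$ with $\psi\neq0$. Then
\begin{enumerate}[label=(\roman*)]
\item $\|Nf\|_{L^p(w)}+\|S_\varphi f\|_{L^p(w)}\le C\|S_\psi f\|_{L^p(w)}$ for $f\in\Ran$;
\item $\|S_\psi f\|_{L^p(w)}\le C\|Nf\|_{L^p(w)}$ for $f\in L^2(X)$.
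\end{enumerate}
The constants depend on $w$ only through $A_0$.
\end{prop}

We begin with some remarks used in both parts. We have $\M w\le Cw$. Hence $\M$ is bounded on $L^q(w)$ for $q>1$, and for every ball $B$
\begin{equation}\label{w1}
w(\gamma B)\le C\gamma^n\mu(B)\operatorname*{ess\,inf}_Bw,\quad\gamma\ge1.
\end{equation}
Since $p\kappa'<2$, H\"older's inequality and \eqref{kolm} with $q=p\kappa'$ give
\begin{equation}\label{w2}
\int_B|h|^pw\,d\mu\le C\,w(B)\big(\mu(B)^{-1/2}\|\chi_Bh\|_{2,\infty}\big)^p.
\end{equation}
We write $|\!|\!|F|\!|\!|^2=\int_0^\infty\int_X|F|^2\frac{d\mu\,dt}t$. By Fubini's theorem, $\|\A F\|_2=|\!|\!|F|\!|\!|$.

We shall use the Vitali covering lemma in the following form. Let $W\subset X\times(0,T]$ be a Borel set. There are countably many points $(y_j,t_j)\in W$ such that the balls $B_j'=B(y_j,t_j)$ are pairwise disjoint and
\[
W\subset\bigcup_jB(y_j,3t_j)\times(0,2t_j].
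\]
Put $B_j=5B_j'$. We can then split $W$ into disjoint Borel sets $W_j$ such that
\begin{equation}\label{vitali}
B(y,t)\subset B_j\quad\text{and}\quad t\le 2t_j,\qquad(y,t)\in W_j.
\end{equation}

\subsection{Proof of Proposition \ref{weighted}(i)}

Fix $M>n/p$ and an integer $k\ge2M/m$. Let $\vartheta(z)=cz^k\overline{\psi(\bar z)}$, where $c>0$ is chosen so that $\int_0^\infty\vartheta(t^m)\psi(t^m)\frac{dt}t=1$. By \eqref{quad} and duality, the operator
\[
\pi F=\int_0^\infty\vartheta_t(F(\cdot,t))\frac{dt}t
\]
satisfies $\|\pi F\|_2\le C|\!|\!|F|\!|\!|$.

\begin{lem}\label{molecule}
Let $B$ be a ball of radius $r$. Suppose that $F$ vanishes outside $B\times(0,r]$ and $|\!|\!|F|\!|\!|^2\le\mu(B)$. Then $g=\pi F$ satisfies
\[
\int_X(Ng+S_\varphi g)^pw\,d\mu\le Cw(B).
\]
\end{lem}

\begin{proof}
We have $\|g\|_2\le C\mu(B)^{1/2}$. So the integral over $4B$ is at most $Cw(B)$, by Lemma \ref{maxlem}(ii), \eqref{quad}, \eqref{w2} and \eqref{w1}.

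Let $j\ge2$, $U_j=2^{j+1}B\setminus2^jB$ and $Z=X\setminus2^{j-1}B$. Then $d(Z,B)\ge2^{j-2}r$, and $B(x,s)\subset Z$ whenever $x\in U_j$ and $s\le2^{j-1}r$. By the Cauchy--Schwarz inequality,
\[
\int_0^r(t/r)^M\|F(\cdot,t)\|_2\frac{dt}t\le C\mu(B)^{1/2}.
\]
Lemma \ref{calc} now gives the following estimates, for each $\eta\in\Psi$ and some $\varepsilon>0$ depending on $\eta$:
\begin{align}
\|\chi_Zg\|_2&\le C2^{-jM}\mu(B)^{1/2},\label{m1}\\
\|\chi_Z\eta_sg\|_2&\le C2^{-jM}\int_0^r\min\{s/t,t/s\}^\varepsilon(t/r)^M\|F(\cdot,t)\|_2\frac{dt}t,\quad s>0,\label{m2}\\
\|\eta_sg\|_2+\|P_sg\|_2&\le C(r/s)^M\mu(B)^{1/2},\quad s\ge r.\label{m3}
\end{align}
By Minkowski's inequality, the left side of \eqref{m2} has norm at most $C2^{-jM}\mu(B)^{1/2}$ both in $L^1(ds/s)$ and in $L^2(ds/s)$.

Taking $\eta=\varphi$, we obtain
\[
\int_{U_j}(S_\varphi g)^2d\mu\le\int_0^{2^{j-1}r}\|\chi_Z\varphi_sg\|_2^2\frac{ds}s+\int_{2^{j-1}r}^\infty\|\varphi_sg\|_2^2\frac{ds}s\le C2^{-2jM}\mu(B).
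\]

Next take $\eta(z)=m\beta z^\beta e^{-z^\beta}$, so that $s\partial_sP_s=-\eta_s$. For each $s>0$ we have, almost everywhere,
\[
\chi_Z|P_sg|\le H:=\chi_Z\Big(|g|+\int_0^\infty|\eta_\sigma g|\frac{d\sigma}\sigma\Big),
\]
and $\|H\|_2\le C2^{-jM}\mu(B)^{1/2}$ by \eqref{m1} and \eqref{m2}. Let $x\in U_j$. If $s\le2^{j-1}r$, then $[P_sg]_s(x)\le\M_2H(x)$. If $s>2^{j-1}r$, then $V(x,s)\ge c\mu(B)$, and \eqref{m3} gives $[P_sg]_s(x)\le C2^{-jM}$. Thus
\[
\|\chi_{U_j}(Ng+S_\varphi g)\|_{2,\infty}\le C2^{-jM}\mu(2^{j+1}B)^{1/2}.
\]
By \eqref{w2} and \eqref{w1}, the integral over $U_j$ is at most $C2^{-j(Mp-n)}w(B)$. Summation over $j$ ends the proof.
\end{proof}

We now use the tent space decomposition of \cite{CMS} and \cite{Ru}, in a form that we prove directly. Let $f\in\Ran$ and $F(\cdot,t)=\psi_tf$. Put $\Omega_i=\{S_\psi f>2^i\}$ for $i\in\mathbb Z$. Fix $T>1$. Let $W_i$ be the set of $(y,t)\in X\times[1/T,T]$ such that
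\[
\mu(B(y,t)\cap\Omega_i)>\tfrac12V(y,t)\ge\mu(B(y,t)\cap\Omega_{i+1}).
\]
These sets are pairwise disjoint.

Suppose that $W$ and $Z$ are Borel sets with $\mu(B(y,t)\cap Z)\ge V(y,t)/2$ for all $(y,t)\in W$. Then Fubini's theorem gives
\begin{equation}\label{density}
|\!|\!|F\chi_W|\!|\!|^2\le2\int_Z(S_\psi f)^2d\mu.
\end{equation}
The function $S_\psi f$ is finite almost everywhere. So \eqref{density}, with $Z=\{S_\psi f=0\}$, shows that $F=0$ almost everywhere on the part of $X\times[1/T,T]$ not covered by the sets $W_i$.

Split each $W_i$ as in \eqref{vitali}, obtaining sets $W_{ij}$ and balls $B_{ij}=5B_{ij}'$. By \eqref{density} with $Z=B_{ij}\setminus\Omega_{i+1}$,
\[
|\!|\!|F\chi_{W_{ij}}|\!|\!|^2\le C4^i\mu(B_{ij}).
\]
At least half of the measure of $B_{ij}'$ lies in $\Omega_i$, so \eqref{w1} gives $w(B_{ij})\le Cw(B_{ij}'\cap\Omega_i)$. Hence $\sum_jw(B_{ij})\le Cw(\Omega_i)$.

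Let $f_T=\int_{1/T}^T\vartheta_t\psi_tf\frac{dt}t$. Then $f_T=\sum_{i,j}\pi(F\chi_{W_{ij}})$ in $L^2(X)$. The operators $N$ and $S_\varphi$ are sublinear. Moreover, if $h_l\to h$ in $L^2(X)$, then $Nh\le\liminf_l Nh_l$ and $S_\varphi h\le\liminf_l S_\varphi h_l$ pointwise. Since $p\le1$, Lemma \ref{molecule} yields
\[
\int_X(Nf_T+S_\varphi f_T)^pw\,d\mu\le C\sum_{i,j}2^{ip}w(B_{ij})\le C\sum_i2^{ip}w(\Omega_i)\le C\|S_\psi f\|_{L^p(w)}^p.
\]
Finally $f_T\to f$ in $L^2(X)$ as $T\to\infty$, and Fatou's lemma gives (i). \qed

\subsection{Proof of Proposition \ref{weighted}(ii)}

Fix $a>n/p$, and let $\theta$ be the corresponding function of Section 3. The area integrals do not depend on the component of $f$ in $\ker L$. So part (i) gives $\|S_\psi f\|_{L^p(w)}\le C\|S_\theta f\|_{L^p(w)}$ for all $f\in L^2(X)$. By Lemma \ref{maxlem}(i) we also have $\|N^*_af\|_{L^p(w)}\le C\|Nf\|_{L^p(w)}$. It is therefore enough to prove that
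\begin{equation}\label{goal}
\|S_\theta f\|_{L^p(w)}\le C\|N_a^*f\|_{L^p(w)}.
\end{equation}

We may assume that $f\neq0$ and that the right side is finite. Then $N_a^*f$ is finite almost everywhere. By its definition, it is bounded below by a positive constant on each ball. Hence the function
\[
\mathfrak m(y,t)=\inf_{x\in B(y,t)}N_a^*f(x)
\]
takes values in $(0,\infty)$. It is upper semicontinuous. Fix $T>0$, and this time put
\[
\Omega_i=\{N_a^*f>2^i\},\qquad W_i=\{(y,t):t\le T,\ 2^i<\mathfrak m(y,t)\le2^{i+1}\}.
\]
The sets $W_i$, $i\in\mathbb Z$, form a partition of $X\times(0,T]$. We split them as in \eqref{vitali}, obtaining sets $W_{ij}$ and balls $B_{ij}=5B_{ij}'$. Each $B_{ij}'$ is contained in $\Omega_i$, so $\sum_jw(B_{ij})\le Cw(\Omega_i)$.

Let $E_{ij}=\{x\in B_{ij}:N_a^*f(x)\le2^{i+2}\}$. If $(y,t)\in W_{ij}$, then $B(y,t)$ meets $E_{ij}$, and $t$ is less than the radius of $B_{ij}$. With $F(\cdot,t)=\theta_tf$, Proposition \ref{carleson} gives
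\[
|\!|\!|F\chi_{W_{ij}}|\!|\!|^2\le C4^i\mu(B_{ij}).
\]
The function $\A(F\chi_{W_{ij}})$ vanishes outside $B_{ij}$. By \eqref{w2}, we conclude that
\begin{align*}
\int_X\big(\A(F\chi_{\{t\le T\}})\big)^pw\,d\mu&\le\sum_{i,j}\int_{B_{ij}}\big(\A(F\chi_{W_{ij}})\big)^pw\,d\mu\\
&\le C\sum_i2^{ip}w(\Omega_i)\le C\|N_a^*f\|_{L^p(w)}^p.
\end{align*}
Letting $T\to\infty$, we obtain \eqref{goal}. \qed

\subsection{Removing the weight}

We use the iteration algorithm of Rubio de Francia. Let $p(\cdot)$ be either a constant in $(0,2)$, on a general space $X$, or an exponent as in Theorem \ref{variable}. Choose $0<p_0<\min\{1,p^-\}$, and let $q(\cdot)=(p(\cdot)/p_0)'$. Since $p^+<2$, we have $q^->2/(2-p_0)$. Fix $\kappa$ strictly between these two numbers.

The operator $\M$ is bounded on $L^{q(\cdot)/\kappa}$. In the variable case this holds because the exponent is in $C^{\log}(\mathbb R^n)$, is bounded, and has infimum greater than $1$ (\cite[Chapter 3]{CuF}). Let $A_1$ be the norm of $\M$ on this space. Given $h\ge0$ with $\|h\|_{q(\cdot)}=1$, define
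\[
w=\Big(\sum_{k=0}^\infty(2A_1)^{-k}\M^k(h^\kappa)\Big)^{1/\kappa}.
\]
Then $w>0$, $h\le w$, $\|w\|_{q(\cdot)}\le2$ and $\M(w^\kappa)\le2A_1w^\kappa$.

Let $(G_1,G_2)$ be $(S_\psi f,Nf)$ with $f\in L^2(X)$, or $(Nf,S_\psi f)$ with $f\in\Ran$. Proposition \ref{weighted} and H\"older's inequality give
\[
\int_XG_1^{p_0}h\,d\mu\le\int_XG_1^{p_0}w\,d\mu\le C\int_XG_2^{p_0}w\,d\mu\le C\|G_2\|_{p(\cdot)}^{p_0}.
\]
Taking the supremum over $h$, we get $\|G_1\|_{p(\cdot)}\le C\|G_2\|_{p(\cdot)}$. This proves Theorems \ref{main} and \ref{variable}. \qed

\section{Proof of Corollary \ref{radial} and Proposition \ref{sharp}}

\subsection{Proof of Corollary \ref{radial}}

By Schur's test, \eqref{kernel} implies $\sup_t\|e^{-t^mL}\|_{M,t}<\infty$ for all $M$, so \ref{A2} holds. We take $\beta=1$ and $u_t=e^{-t^mL}f$. In view of Theorems \ref{main} and \ref{variable}, it suffices to compare $f^+$ with $Nf$. The supremum defining $f^+$ is understood in the lattice sense. Thus it may be computed over a countable dense set of times, and $|u_t|\le f^+$ almost everywhere for each $t$.

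Fix $0<\rho<\min\{1,p^-\}$, where $p^-=p$ for a constant exponent, and put $a=n/\rho$. With $\tau=2^{-1/m}t$ we have $u_t=e^{-\tau^mL}u_\tau$. Hence, for every $M$ and almost every $y$,
\begin{equation}\label{semi}
|u_t(y)|\le\frac{C_M}{V(y,t)}\int_X\big(1+d(y,z)/t\big)^{-M}|u_\tau(z)|\,d\mu(z).
\end{equation}
For $M>a+n$, this and \eqref{fub} at scale $\tau$ give $|u_t|\le CN_a^*f$. Thus $f^+\le C(\M((Nf)^\rho))^{1/\rho}$, by Lemma \ref{maxlem}(i).

For the opposite bound we use a classical absorption argument (see, for instance, \cite{BPT}). Let
\[
u^*(x)=\sup_{t>0}\,\operatorname*{ess\,sup}_{y\in X}\big(1+d(x,y)/t\big)^{-a}|u_t(y)|.
\]
For $h\ge0$, a decomposition into annuli centered at $y$ shows that
\begin{equation}\label{annuli}
\frac1{V(y,t)}\int_X\big(1+d(y,z)/t\big)^{-n-1}h(z)\,d\mu(z)\le C\big(1+d(x,y)/t\big)^n\M h(x).
\end{equation}
As $a\ge n$, it follows from \eqref{kernel} that $u^*\le C\M|f|$. In particular $u^*$ is finite almost everywhere. For almost every $z$ we have
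\[
|u_\tau(z)|\le Cf^+(z)^\rho\Big(u^*(x)\big(1+d(x,y)/t\big)^a\big(1+d(y,z)/t\big)^a\Big)^{1-\rho}.
\]
We insert this in \eqref{semi} with $M=a+n+1$ and apply \eqref{annuli}. Since $a(1-\rho)+n=a$, we obtain
\[
u^*(x)\le Cu^*(x)^{1-\rho}\M((f^+)^\rho)(x).
\]
Therefore $Nf\le2^au^*\le C(\M((f^+)^\rho))^{1/\rho}$ almost everywhere. The boundedness of $\M$ on $L^{p(\cdot)/\rho}$ completes the proof. \qed

\subsection{Proof of Proposition \ref{sharp}}

For $L=I$ the resolvents are multiples of the identity, so \ref{A1} and \ref{A2} hold with $\omega=0$ and any $m$. We have $Nf=\sup_{t>0}e^{-t^{m\beta}}[f]_t$ and $(S_\psi f)^2=k*|f|^2$, where
\[
k(x)=\frac1{|B(0,1)|}\int_{|x|}^\infty|\psi(t^m)|^2\frac{dt}{t^{n+1}}
\]
belongs to $L^1(\mathbb R^n)$. For $0<\varepsilon<1$ let $f_\varepsilon=\varepsilon^{-n/p}\chi_{B(0,\varepsilon)}$. The norm $\|f_\varepsilon\|_p$ does not depend on $\varepsilon$.

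If $p=2$, then $\|S_\psi f_\varepsilon\|_2$ does not depend on $\varepsilon$ either. Taking $t=2|x|$, we see that $Nf_\varepsilon(x)\ge c|x|^{-n/2}$ for $\varepsilon<|x|<1$. Hence $\|Nf_\varepsilon\|_2^2\ge c\log(1/\varepsilon)$.

If $p>2$, then $\|Nf_\varepsilon\|_p\ge\|f_\varepsilon\|_p$, by Lebesgue's differentiation theorem. Write $k=k_1+k_2$, with $k_1\in L^{p/2}(\mathbb R^n)$ and $\|k_2\|_1$ as small as we wish. Young's inequality gives
\[
\|S_\psi f_\varepsilon\|_p^2\le\|k_1\|_{p/2}\|f_\varepsilon\|_2^2+\|k_2\|_1\|f_\varepsilon\|_p^2.
\]
Since $\|f_\varepsilon\|_2\to0$, it follows that $\|S_\psi f_\varepsilon\|_p\to0$ as $\varepsilon\to0$. In both cases the quotient $\|Nf_\varepsilon\|_p/\|S_\psi f_\varepsilon\|_p$ is unbounded. \qed

\end{document}
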